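\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\core}{C_0^\infty(\Omega)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{A ground state alternative for arbitrary distributional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $Q[u]=\int_\Omega H(x,\nabla u)^p\,dx+\langle V,|u|^p\rangle$ on a domain $\Omega\subset\R^d$, where $1<p<\infty$, the $H(x,\cdot)$ are strictly convex norms that may degenerate, and $V$ is any real distribution. If $Q$ is nonnegative, then either $Q$ has a weighted spectral gap, or it has a null state, unique up to a factor, and satisfies a Poincar\'e type inequality. The weight is in general only measurable. For locally uniformly elliptic $H$, the original form of this alternative, due to Pinchover and Tintarev, with a continuous weight and convergence in $L^p_\loc$, holds for all potentials if $p\ge d$. For every $p<d$ it fails for a potential with $|V|\le C|x|^{-p}$. We also prove that every subcritical $(p,A)$-Laplacian with a potential has a strictly positive optimal Hardy weight.
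\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35J10; Secondary 35A23, 35B09, 35J70, 35J92.\\[1mm]
\noindent {\em Keywords.} Distributional potential, ground state, optimal Hardy weight.
\end{abstract}

\section{Introduction}

Fix a domain $\Omega$ in $\R^d$, $d\ge1$, and an exponent $1<p<\infty$. Put $p'=p/(p-1)$, and $p^*=dp/(d-p)$ if $p<d$. All functions are real. Let $H(x,\xi)$ be measurable in $x\in\Omega$ and a strictly convex norm in $\xi\in\R^d$, and suppose that
\begin{equation}\label{ell}
\lambda(x)|\xi|\le H(x,\xi)\le\Lambda(x)|\xi|,\qquad \Lambda\in L^p_\loc(\Omega),\quad 0<\lambda^{-1}\in L^{p'}_\loc(\Omega).
\end{equation}
The variable $x$ will usually be suppressed. The principal example is $H(\xi)^2=A(x)\xi\cdot\xi$ with a symmetric positive definite matrix $A$. For this example and $p=2$, condition (\ref{ell}) says that $A$ and $A^{-1}$ are locally integrable.

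For a real distribution $V\in\mathcal D'(\Omega)$ set
\[
Q[u]=Q_V[u]:=\int_\Omega H(\nabla u)^p\,dx+\langle V,|u|^p\rangle .
\]
Our only assumption on $V$ is that $Q$ is {\em nonnegative}:
\begin{equation}\label{pos}
Q[u]\ge0\qquad\text{whenever } u\in\core\text{ and }|u|^p\in\core .
\end{equation}
We show in Section~\ref{s2} that $V$ then has order at most one, and that $Q$ is defined and nonnegative on all of $\core$.

Pinchover and Tintarev \cite[Theorem~1.4]{PT1} treated $p=2$, with $A$ locally bounded and locally uniformly elliptic, and $V\in L^q_\loc$, $q>d/2$. They proved that either $Q[u]\ge\int W u^2\,dx$ with a continuous $W>0$, or some test functions whose energy tends to zero converge in $L^2_\loc$ to a positive function. In the second case a one-dimensional correction of $Q$ restores the weighted inequality. For general potentials we use the following versions of their notions.

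\begin{definition}
The functional $Q$ has a {\em weighted spectral gap}, or is {\em subcritical}, if $Q[u]\ge\int_\Omega W|u|^p\,dx$ on $\core$ for some measurable $W>0$. A {\em null sequence} is a sequence $u_k\in\core$ with $Q[u_k]\to0$. A {\em null state} is a function $\varphi$, with $0<\varphi<\infty$ a.e., that is the a.e.\ limit of a null sequence.
\end{definition}

By Fatou's lemma, if $Q$ has a null state, then $Q_{V-U}$ is not nonnegative for any nonzero function $U\ge0$. In particular, a gap and a null state cannot coexist. Our main result says that one of them always exists. We write $L^p(W)$ for $L^p(\Omega,W\,dx)$.

\begin{theorem}\label{main}
Assume (\ref{ell}) and (\ref{pos}). There is a measurable function $W$, $0<W\le1$, such that exactly one of the following holds.

(i) $Q$ has a weighted spectral gap. More precisely,
\begin{equation}\label{gap}
\int_\Omega W|u|^p\,dx\le C\,Q[u]\qquad\forall u\in\core,
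\end{equation}
and $\{u\in\core: Q[u]\le1\}$ is relatively compact in $L^p(W)$.

(ii) $Q$ has a null state $\varphi\in L^p(W)$, and $\log\varphi\in W^{1,1}_\loc(\Omega)$. Every null sequence with a finite a.e.\ limit converges in $L^p(W)$ to a multiple of $\varphi$. For every $\psi$ with $\int_\Omega|\psi|^{p'}W^{1-p'}dx<\infty$ and $\int_\Omega\psi\varphi\,dx\ne0$, there is $C$ such that
\begin{equation}\label{poinc}
\int_\Omega W|u|^p\,dx\le C\Big(Q[u]+\Big|\int_\Omega\psi u\,dx\Big|^p\Big)\qquad\forall u\in\core .
\end{equation}
The right hand sides given by any two such $\psi$ are equivalent.
\end{theorem}

The condition $\Lambda\in L^p_\loc$ just makes $Q$ finite. The exponent $p'$ in (\ref{ell}) cannot be lowered, and strict convexity cannot be omitted (Example~\ref{ex3}). The next theorem addresses the continuity of the weight.

\begin{theorem}\label{reg}
Assume in addition that $\Lambda,\lambda^{-1}\in L^\infty_\loc(\Omega)$.

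(a) The weight in Theorem~\ref{main} can be chosen with $\log W\in W^{1,p}_\loc(\Omega)$. If $p<d$, then for this weight the left hand sides of (\ref{gap}) and (\ref{poinc}) may be replaced by $\|W^{1/p}u\|_{L^{p^*}(\Omega)}^p$.

(b) If $p\ge d$, the weight can be chosen smooth and everywhere positive. The same holds for $p<d$ if every point of $\Omega$ lies in a ball $B_0\Subset\Omega$ such that, for some $\theta<1$ and $M<\infty$ and all $u\in C_0^\infty(B_0)$,
\begin{equation}\label{fb}
-\theta\int H(\nabla u)^p\,dx\le\langle V,|u|^p\rangle\le M\int H(\nabla u)^p\,dx .
\end{equation}

(c) Let $p<d$, $\Omega=\R^d$ and $H(\xi)=|\xi|$. There is a function $V$ with $|V(x)|\le C|x|^{-p}$ such that $Q_V$ is nonnegative and has no weighted spectral gap, while no null sequence has a nonzero limit in $L^1_\loc$.
\end{theorem}

In case (b), convergence in $L^p(W)$ implies convergence in $L^p_\loc$, and every $\psi\in\core$ with $\int\psi\varphi\,dx\neq0$ is allowed in (\ref{poinc}). So the theorem of \cite{PT1} holds there in its original form. For $p<d$, condition (\ref{fb}) is satisfied by $V\in L^{d/p}_\loc$, by the Sobolev inequality. It is also satisfied by the Morrey potentials of \cite{PP}, by \cite[Theorem~2.4]{PP}. The potential in (c) lies in $L^q_\loc$ for all $q<d/p$, and by Hardy's inequality it satisfies (\ref{fb}) with $\theta=1$. Both thresholds are therefore sharp.

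The alternative was extended to the $p$-Laplacian in \cite{PT2}, to the $(p,A)$-Laplacian in \cite{PR}, and to Morrey potentials in \cite{PP}. Sobolev remainders appear in \cite{PT3}. Differentiable, locally uniformly elliptic norms with Morrey potentials are treated in \cite{HPR,H1}, under additional convexity and regularity assumptions. All these papers rely on Harnack's inequality.

For $p=2$, Lucia and Prashanth \cite{LP} dispensed with that inequality for the class of locally integrable potentials that they call balanced. Buccheri, Orsina and Ponce \cite{BOP} derived a gap with a measurable weight, for Borel potentials, from the existence of a strict supersolution. Measurable weights are also used in the abstract theories of closed quadratic forms with the first Beurling--Deny criterion \cite{S} and of nonlinear Dirichlet forms \cite{SZ}. Here $Q$ is assumed neither closable nor convex. Distributional potentials were studied by Jaye, Maz'ya and Verbitsky \cite{JMV1,JMV2}, whose description of nonnegative forms is our starting point.

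Once there is a gap, one wants the weight to be as large as possible. Following \cite{DFP,DP,Ve}, a function $U\ge0$ is called an {\em optimal Hardy weight} if $Q_{V-U}$ is nonnegative and has a null state $\varphi$ with $\int_\Omega U\varphi^p\,dx=\infty$.

\begin{theorem}\label{opt}
Let $H(\xi)^2=A\xi\cdot\xi$ satisfy (\ref{ell}). Suppose that $Q_V$ is subcritical, and let $W$ be as in Theorem~\ref{main}(i). Then there is a positive $a\in C^\infty(\Omega)$ such that $Q_{V-aW}$ is nonnegative and has a null state $\varphi$ with
\[
\int_{\Omega\setminus K}aW\varphi^p\,dx=\infty\qquad\text{for every compact }K\subset\Omega .
\]
Thus $Q_V$ has a strictly positive optimal Hardy weight. Under the assumptions of Theorem~\ref{reg}(b) it has a smooth one.
\end{theorem}

Optimal weights were constructed for linear operators with regular coefficients in \cite{DFP}, for the $p$-Laplacian in \cite{DP}, and for restricted classes of potentials in \cite{Ve,H2}. The closest result is that of Das, Keller and Pinchover \cite{DKP}, who obtain a strictly positive optimal weight for regular $A$ and $V\in L^q_\loc$, $q>d$. They assume that $Q_{cV}$ is subcritical for $c=(p')^{p-1}$, and that it has a Green potential $G$ that tends to zero at infinity and satisfies $\int V^-G^{p-1}dx<\infty$ and $\int VG^{p-1}dx\le0$. Theorem~\ref{opt} needs none of these conditions, and for $p\ne2$ it appears to be new even for smooth coefficients. Unlike the weights in those papers, ours is not given by a formula. We do not claim Theorem~\ref{opt} for general norms.

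\section{Preliminary results}\label{s2}

Choose smooth bounded domains $\Omega_N\Subset\Omega_{N+1}$ with union $\Omega$, and a ball $B\Subset\Omega_1$. The mean of $w$ over $B$ is denoted by $(w)_B$. Take $\zeta_N\in\core$ with $0\le\zeta_N\le1$, $\zeta_N=1$ on $\Omega_N$, and $\zeta_N^p\in\core$. Such a function is obtained by composing an ordinary cutoff with $t\mapsto e^{1-1/t}$.

Let $H^\circ$ be the norm dual to $H$. Then $|\gamma|\le\Lambda H^\circ(\gamma)$, and
\begin{equation}\label{young}
p\,\gamma\cdot\xi\le H(\xi)^p+(p-1)H^\circ(\gamma)^{p'} .
\end{equation}
Equality holds exactly when $\gamma$ is a subgradient of $H^p/p$ at $\xi$, and then $\gamma\cdot\xi=H(\xi)^p=H^\circ(\gamma)^{p'}$. Let $\cX$ be the space of measurable vector fields $\Gamma$ with $H^\circ(\Gamma)\in L^{p'}_\loc(\Omega)$. By (\ref{ell}), such fields are locally integrable.

For $p=2$ and uniformly elliptic $A$, the following representation is due to Jaye, Maz'ya and Verbitsky \cite{JMV1}. We prove the general case by convex duality.

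\begin{lemma}\label{rep}
There are $\Gamma\in\cX$ and a Radon measure $\mu\ge0$ such that
\begin{equation}\label{ric}
V=\dv\Gamma+(p-1)g+\mu,\qquad g:=H^\circ(\Gamma)^{p'} .
\end{equation}
\end{lemma}

\begin{proof}
For $\Gamma\in\cX$ and $0\le\rho\in\core$ put
\[
F(\Gamma,\rho)=\langle V,\rho\rangle+\int_\Omega\big(\Gamma\cdot\nabla\rho-(p-1)H^\circ(\Gamma)^{p'}\rho\big)\,dx .
\]
This expression is concave in $\Gamma$ and linear in $\rho$. Since nonnegative distributions are measures, it suffices to find one $\Gamma$ with $F(\Gamma,\rho)\ge0$ for all such $\rho$.

First fix $\rho$, and $N$ with $\supp\rho\subset\Omega_N$. For $\eps>0$, both $u_\eps=(\rho+\eps\zeta_N^p)^{1/p}$ and $u_\eps^p$ belong to $\core$. Let $\xi_\eps=\nabla\rho/(p(\rho+\eps))$, and let $\Gamma_\eps(x)$ be the subgradient of $H(x,\cdot)^p/p$ at $\xi_\eps(x)$ of least Euclidean norm. Then $\Gamma_\eps\in\cX$, and
\[
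F(\Gamma_\eps,\rho)=\langle V,\rho\rangle+\int_\Omega(\rho+p\eps)H(\xi_\eps)^p\,dx\ge Q[u_\eps]-\eps Q[\zeta_N]\ge-\eps Q[\zeta_N].
\]
Hence $\sup_\Gamma F(\Gamma,\rho)\ge0$.

Now let $\{\rho_i\}$ be a sequence that is dense among the nonnegative test functions and contains every $\zeta_N^p$. For each $n$ there is $\Gamma_n\in\cX$ with $F(\Gamma_n,\rho_i)>-1/n$ for $i\le n$. Indeed, otherwise the convex set
\[
\{y\in\R^n:\ \text{there is }\Gamma\in\cX\text{ with } y_i\le F(\Gamma,\rho_i)\text{ for all }i\le n\}
\]
is disjoint from $(-1/n,\infty)^n$. A separating hyperplane then gives $t_i\ge0$ with $\sum t_i=1$ and $F(\Gamma,\sum t_i\rho_i)\le-1/n$ for all $\Gamma$, contrary to the preceding paragraph.

Since $\Gamma\cdot\nabla\zeta_N^p\le p\,\zeta_N^{p-1}H^\circ(\Gamma)H(\nabla\zeta_N)$, Young's inequality shows that
\begin{equation}\label{apriori}
F(\Gamma,\zeta_N^p)\ge-1\quad\Longrightarrow\quad\int_{\Omega_N}H^\circ(\Gamma)^{p'}dx\le C_N,
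\end{equation}
with $C_N$ independent of $\Gamma$. So a subsequence of $\Gamma_n/\Lambda$ converges weakly in $L^{p'}_\loc$ to a field which we write as $\Gamma/\Lambda$. The term of $F$ that is linear in $\Gamma$ passes to the limit, because $\Lambda\nabla\rho\in L^p$. The convex functional $G\mapsto\int H^\circ(\Lambda G)^{p'}\rho\,dx$ is lower semicontinuous by Fatou's lemma, and hence weakly lower semicontinuous. Therefore $\Gamma\in\cX$ and $F(\Gamma,\rho_i)\ge0$ for all $i$. By density, $F(\Gamma,\rho)\ge0$ for all $\rho\ge0$.
\end{proof}

We call any $(\Gamma,\mu)$ as in Lemma~\ref{rep} a {\em representing pair}, and we fix one. By (\ref{ric}), $V$ extends continuously to $C^1_0(\Omega)$, and for $u\in\core$,
\begin{equation}\label{picone}
\begin{split}
Q[u]&=\int_\Omega R_u\,dx+\int_\Omega|u|^p\,d\mu,\\
R_u&:=H(\nabla u)^p-p|u|^{p-2}u\,\Gamma\cdot\nabla u+(p-1)g|u|^p .
\end{split}
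\end{equation}
By (\ref{young}), $R_u\ge0$. This is a form of Picone's identity \cite{AH}. Mollification and dominated convergence extend $Q$ and (\ref{picone}) to Lipschitz functions with compact support, and $Q[|u|]=Q[u]$.

Where $u\neq0$ we have $R_u=|u|^pD(\nabla u/u)$, with
\[
D(\xi):=H(\xi)^p-p\,\Gamma\cdot\xi+(p-1)g .
\]
For a.e.\ $x$ the function $D$ is coercive and strictly convex, with minimum zero. Let $b(x)$ be its unique zero. Then $H(b)^p=g$, so $b\in L^1_\loc$.

Applying Young's inequality to the middle term of $R_u$, we get
\begin{equation}\label{two}
H(\nabla u)^p\le C_p(R_u+g|u|^p),\qquad g|u|^p\le C_p\big(R_u+H(\nabla u)^p\big).
\end{equation}
Consequently,
\begin{equation}\label{grad}
|\nabla u|\le f_u+\beta|u|,\qquad f_u:=\lambda^{-1}(C_pR_u)^{1/p},\quad\beta:=\lambda^{-1}(C_pg)^{1/p}.
\end{equation}
By H\"older's inequality, $\beta\in L^1_\loc$ and $\|f_u\|_{L^1(\Omega_N)}\le C_NQ[u]^{1/p}$.

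No local Lebesgue norm can serve to normalize null sequences (Example~\ref{ex2}). We use instead the logarithmic gauge
\[
m(u):=\inf\big\{t>0:\ \big(\log(1+u^2/t^2)\big)_B\le1\big\},
\]
which satisfies $m(su)=|s|m(u)$. We also put
\[
\cB:=\{u\in\core: Q[u]\le1,\ m(u)\le1\},\qquad
I_Nf(x):=\int_{\Omega_{N+1}}\frac{f(y)\,dy}{|x-y|^{d-1}} .
\]
The next estimate takes the place of Harnack's inequality. As in Moser's proof of that inequality, the quantity to estimate is a logarithm.

\begin{lemma}\label{point}
There are constants $c_N,C_N$ such that for all $u\in\core$,
\[
|u|\le C_N\,e^{c_NI_N\beta}\,\big(m(u)+I_Nf_u\big)\qquad\text{a.e.\ in }\Omega_N .
\]
\end{lemma}

\begin{proof}
For $w\in C^1(\Omega)$ and every $x\in\Omega_N$ we have
\[
|w(x)-(w)_B|\le c_NI_N|\nabla w|(x).
\]
The corresponding estimate on a ball is \cite[Lemma~7.16]{GT}. To obtain this one, cover $\overline{\Omega}_N$ by finitely many balls in $\Omega_{N+1}$, and compare their means with $(w)_B$ by the Poincar\'e inequality in $W^{1,1}(\Omega_{N+1})$, noting that the kernel of $I_N$ is bounded below.

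Fix $x$ at which $I_N\beta$ and $I_Nf_u$ are finite, and let $t>m(u)+I_Nf_u(x)$. Take $w=\frac12\log(1+u^2/t^2)$. Then $(w)_B\le1/2$, and $|\nabla w|\le f_u/t+\beta$ by (\ref{grad}). Hence
\[
\log(|u(x)|/t)\le w(x)\le\tfrac12+c_N+c_NI_N\beta(x).
\]
Now let $t$ decrease to $m(u)+I_Nf_u(x)$.
\end{proof}

\begin{lemma}\label{comp}
Every sequence $u_k\in\cB$ has a subsequence that converges a.e.\ to a finite function $u$. If moreover $Q[u_k]\to0$ and $m(u_k)=1$, then $u=\pm\varphi$, where $\varphi>0$ a.e., $\log\varphi\in W^{1,1}_\loc(\Omega)$ and $\nabla\log\varphi=b$.
\end{lemma}

\begin{proof}
For $t>0$ put $w_{k,t}=\arsinh(u_k/t)$. By (\ref{grad}),
\begin{equation}\label{wkt}
|\nabla w_{k,t}|\le f_{u_k}/t+\beta .
\end{equation}
Also $|w_{k,1}|\le\log2+\frac12\log(1+u_k^2)$, which is bounded in $L^1(B)$. So $w_{k,1}$ is bounded in every $W^{1,1}(\Omega_N)$, and a subsequence converges in $L^1_\loc$ and a.e. This proves the first assertion. For fixed $t$, both $w_{k,t}$ and $\log(1+u_k^2)$ are Lipschitz functions of $w_{k,1}$. Therefore they converge in $L^1_\loc$ to $w_t:=\arsinh(u/t)$ and $\log(1+u^2)$, respectively.

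Suppose now that $Q[u_k]\to0$ and $m(u_k)=1$. Then $(\log(1+u_k^2))_B=1$, so $u$ is not zero a.e. Since $f_{u_k}\to0$ in $L^1_\loc$, (\ref{wkt}) and the Poincar\'e inequality give
\[
\int_{\Omega_N}\int_{\Omega_N}|w_t(x)-w_t(y)|\,dx\,dy\le C_N\int_{\Omega_N}\beta\,dx
\]
for all $t>0$. As $t\to0$, the integrand tends to infinity wherever $\operatorname{sgn}u(x)\ne\operatorname{sgn}u(y)$, with the convention $\operatorname{sgn}0=0$. By Fatou's lemma, $\operatorname{sgn}u$ is constant a.e. Changing signs if necessary, we have $u=\varphi>0$. The integrand then tends to $|\log\varphi(x)-\log\varphi(y)|$, so $\log\varphi\in L^1_\loc$.

Along a further subsequence $R_{u_k}\to0$ a.e. Thus $D(\nabla u_k/u_k)\to0$, and so $\nabla u_k/u_k\to b$ a.e. By (\ref{wkt}) and Vitali's theorem, $\nabla w_t=b\varphi/\sqrt{t^2+\varphi^2}$. Finally, as $t\to0$,
\[
w_t+\log t=\log\big(\varphi+\sqrt{t^2+\varphi^2}\big)\to\log(2\varphi)\quad\text{and}\quad\nabla w_t\to b
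\]
in $L^1_\loc$, by dominated convergence.
\end{proof}

\section{The alternative and the Poincar\'e inequality}

Call a measurable weight $W$ {\em admissible} if $0<W\le1$ and $\cB$ is relatively compact in $L^p(W)$. As in \cite[Lemma~2.1]{PT1}, we assemble a weight from local pieces. Let $\{\chi_N\}$ be a smooth, locally finite partition of unity with $\supp\chi_N\subset\Omega_N$.

\begin{lemma}\label{glue}
Let $q>p$. Suppose that for each $N$ a measurable $W_N:\Omega_N\to(0,1]$ is given such that $W_N^{1/p}\cB$ is bounded in $L^q(\Omega_N)$. Then, for suitable constants $\eps_N\in(0,1]$, the weight
\[
W=\exp\Big(\sum_N\chi_N\log(\eps_NW_N)\Big)
\]
is admissible, and $W^{1/p}\cB$ is bounded in $L^q(\Omega)$.
\end{lemma}

\begin{proof}
Choose $\eps_N$ so that for all $u\in\cB$ the function $(\eps_NW_N)^{1/p}u$ has norm at most $2^{-N}$ in both $L^p(\Omega_N)$ and $L^q(\Omega_N)$. By convexity of the exponential, $W^{1/p}\le\sum\chi_N(\eps_NW_N)^{1/p}$. Hence, for $u\in\cB$,
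\[
\|W^{1/p}u\|_{L^q(\Omega)}\le1,\qquad\|W^{1/p}u\|_{L^p(\Omega\setminus\Omega_N)}\le2^{-N}.
\]
By Vitali's theorem, the a.e.\ convergent subsequences given by Lemma~\ref{comp} converge in $L^p(W)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
We first construct an admissible weight. H\"older's inequality gives $(I_Nf_u)^p\le C_p(I_N\lambda^{-p'})^{p-1}I_NR_u$. Put
\[
W_N=e^{-pc_NI_N\beta}\,\big(1+I_N\lambda^{-p'}\big)^{1-p},
\]
which is positive a.e. By Lemma~\ref{point}, $W_N|u|^p\le C_N(1+I_NR_u)$ for $u\in\cB$. The kernel $|x|^{1-d}$ belongs to $L^s_\loc$ for $s=1+1/d$, and $\int R_u\,dx\le1$. So $I_NR_u$ is bounded in $L^s(\Omega_N)$, and Lemma~\ref{glue} applies with $q=ps$.

We now prove the theorem for {\em every} admissible $W$. By homogeneity,
\begin{equation}\label{basic}
\int_\Omega W|u|^p\,dx\le C\big(Q[u]+m(u)^p\big)\qquad\forall u\in\core .
\end{equation}
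Let
\begin{equation}\label{kappa}
\kappa=\inf\{Q[u]:\ u\in\core,\ m(u)=1\}.
\end{equation}
If $\kappa>0$, then $m(u)^p\le Q[u]/\kappa$. So (\ref{gap}) holds, and $\{Q\le1\}$ lies in a multiple of $\cB$. This is (i).

If $\kappa=0$, then Lemma~\ref{comp} gives a null state $\varphi$ with $\nabla\log\varphi=b$, and $\varphi\in L^p(W)$ by admissibility. Since $\Omega$ is connected, every limit in the second part of that lemma is a nonzero multiple of $\varphi$.

Let $u_k$ be a null sequence with a finite a.e.\ limit $u$. Then $m(u_k)$ is bounded, since otherwise a subsequence of $u_k/m(u_k)$ would tend to zero a.e., contrary to Lemma~\ref{comp}. By admissibility, $u_k\to u$ in $L^p(W)$. If $\liminf m(u_k)=0$, then $u=0$ by (\ref{basic}). Otherwise Lemma~\ref{comp}, applied to $u_k/m(u_k)$, shows that $u$ is a multiple of $\varphi$.

For (\ref{poinc}) we argue by contradiction, as in \cite{PT1}. By (\ref{basic}) it is enough to show that
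\begin{equation}\label{mbound}
m(u)^p\le C\Big(Q[u]+\Big|\int_\Omega\psi u\,dx\Big|^p\Big).
\end{equation}
If this fails, there is a null sequence with $m(u_k)=1$ and $\int\psi u_k\,dx\to0$. A subsequence converges in $L^p(W)$ to $c\varphi$ with $c\ne0$. The functional $u\mapsto\int\psi u\,dx$ is bounded on $L^p(W)$, so $\int\psi\varphi\,dx=0$, contrary to the hypothesis.

Finally, for two such functions $\psi_1,\psi_2$ we have $|\int\psi_1u\,dx|^p\le C\int W|u|^p\,dx$. Together with (\ref{poinc}) for $\psi_2$, this gives the equivalence of the right hand sides.
\end{proof}

\section{Regularity of the weight}

\begin{proof}[{\bf Proof of Theorem~\ref{reg}(a) and (b)}]
Now $\beta\in L^p_\loc$, and $\{f_u:u\in\cB\}$ is bounded in $L^p_\loc$. The operator $I_N$ is bounded from $L^p(\Omega_{N+1})$ to $W^{1,p}(\Omega_N)$. This is the Calder\'on--Zygmund theorem for $d\ge2$, and it is trivial for $d=1$. So $\{I_Nf_u:u\in\cB\}$ is bounded in $L^q(\Omega_N)$, where $q=p^*$ if $p<d$ and $q=4p$ if $p\ge d$.

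Apply Lemmas~\ref{point} and~\ref{glue} with $W_N=e^{-pc_NI_N\beta}$. We obtain an admissible $W$ with $\log W\in W^{1,p}_\loc$ and
\[
\|W^{1/p}u\|_{L^q(\Omega)}^p\le C\big(Q[u]+m(u)^p\big).
\]
Since $m(u)^p$ is bounded either by $Q[u]/\kappa$ or as in (\ref{mbound}), this proves (a).

For (b), it suffices to show that $\cB$ is bounded in $L^r_\loc$ for some $r>p$, for then Lemma~\ref{glue} applies with $W_N=1$. If $p\ge d$, then $e^{c_NI_N\beta}\in L^{4p}(\Omega_N)$ by the embedding theorems of Morrey ($p>d$) and Trudinger ($p=d$). Lemma~\ref{point} then gives the claim with $r=2p$.

Let $p<d$ and assume (\ref{fb}). By (\ref{two}) and the upper bound in (\ref{fb}),
\begin{equation}\label{trace}
\int g|z|^p\,dx\le C\int|\nabla z|^p\,dx\qquad\forall z\in C_0^\infty(B_0).
\end{equation}
Testing with cutoffs gives $\int_{B_\varrho}\beta^p\,dx\le C_N\varrho^{d-p}$ for all balls $B_\varrho$ of sufficiently small radius $\varrho$ that meet $\Omega_{N+1}$. Hence $\int_{B_\varrho\cap\Omega_{N+1}}\beta\,dx\le C_N\varrho^{d-1}$ for all balls. By \cite[Lemma~7.20]{GT}, this condition implies that $e^{\delta I_N\beta}\in L^1(\Omega_N)$ for some $\delta>0$. By Lemma~\ref{point} and H\"older's inequality, $\cB$ is therefore bounded in $L^s(\Omega_N)$ for some $s=s_N\in(0,p)$.

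To raise the exponent, let $u\in\cB$ and $z=\zeta u$, where $\zeta\in C_0^\infty(B_0)$ and $0\le\zeta\le1$. Then
\begin{align*}
R_z-\zeta^pR_u&=H(\nabla z)^p-H(\nabla z-u\nabla\zeta)^p-p|z|^{p-2}z\,\Gamma\cdot u\nabla\zeta\\
&\le p\big(H(\nabla z)^{p-1}+(g|z|^p)^{1/p'}\big)H(u\nabla\zeta).
\end{align*}
Using the lower bound in (\ref{fb}), then (\ref{picone}) and (\ref{trace}), we get
\[
(1-\theta)\int H(\nabla z)^p\,dx\le Q[z]\le1+C\|\nabla z\|_p^{p-1}\|u\nabla\zeta\|_p .
\]
By the Sobolev inequality, $\|\zeta u\|_{p^*}\le C(1+\|u\nabla\zeta\|_p)$.

Choose $N$ with $B_0\subset\Omega_N$, and define $\tau\in(0,1)$ by $1/p=(1-\tau)/p^*+\tau/s_N$. Take $\zeta=\eta^n$, where $\eta\in C_0^\infty(B_0)$, $0\le\eta\le1$, and $n\ge1/\tau$ is an integer. Then $|u\nabla\zeta|\le C|\zeta u|^{1-\tau}|u|^\tau$, and H\"older's inequality gives
\[
\|\zeta u\|_{p^*}\le C\big(1+\|\zeta u\|_{p^*}^{1-\tau}\big).
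\]
So $\cB$ is bounded in $L^{p^*}_\loc$.
\end{proof}

Part (c) is proved in Example~\ref{ex1}.

\section{Finding an optimal weight for a subcritical functional}

We begin with critical weights, which exist for general $H$.

\begin{lemma}\label{couple}
Let $0<W\le1$, and let $P=Q_{V'}$ be a nonnegative functional such that $\{u\in\core:P[u]\le1\}$ is relatively compact in $L^p(W)$. Let $\eta\ge0$ be bounded, continuous and not identically zero. Then there is $t>0$ such that $Q_{V'-t\eta W}$ is nonnegative and has a null sequence converging to a null state both a.e.\ and in $L^p(W)$.
\end{lemma}

\begin{proof}
Let $t=\inf\{P[u]:u\in\core,\ \int\eta W|u|^p\,dx=1\}$. By the compactness assumption, $t>0$ and some minimizing sequence converges a.e.\ and in $L^p(W)$ to a nonzero function. This is a null sequence for the nonnegative functional $Q_{V'-t\eta W}$, which therefore has no gap. By Theorem~\ref{main}, the limit is a nonzero multiple of a null state.
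\end{proof}

This lemma allows us to identify the null state as a ground state. Suppose that $H^p$ is differentiable in $\xi$, and put $\mathcal A=\nabla_\xi H^p/p$. For $\varphi=e^v$ with $v\in W^{1,1}_\loc$ and $H(\nabla v)\in L^p_\loc$, define the distribution
\[
\mathcal L(\varphi):=V-\dv\mathcal A(\nabla v)-(p-1)H(\nabla v)^p .
\]
For regular data it equals $\varphi^{1-p}\big(-\dv\mathcal A(\nabla\varphi)+V\varphi^{p-1}\big)$. We call $\varphi$ a {\em positive supersolution} if $\mathcal L(\varphi)\ge0$.

\begin{proposition}
Let $H^p$ be differentiable in $\xi$. If $Q$ has a null state $\varphi$, then $\varphi$ is the only positive supersolution up to a factor. The measure $\mathcal L(\varphi)$ is singular with respect to Lebesgue measure, and it vanishes if and only if $V\in L^1_\loc+\dv\cX$. If $Q$ is subcritical, there are two nonproportional positive supersolutions.
\end{proposition}

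\begin{proof}
Let $\varphi$ be a null state. The proof of Theorem~\ref{main} shows that $\nabla\log\varphi=b$ for every representing pair. Hence $\Gamma=\mathcal A(\nabla\log\varphi)$ and $\mathcal L(\varphi)=\mu\ge0$. Any positive supersolution $e^v$ yields the representing pair $(\mathcal A(\nabla v),\mathcal L(e^v))$, for which $b=\nabla v$. So $e^v$ is a multiple of $\varphi$.

Multiplying a null sequence that tends to $\varphi$ by slowly growing constants, we get a null sequence with $u_k\to\infty$ a.e. By (\ref{picone}) we may assume that $u_k\to0$ $\mu$-a.e. Thus $\mu$ is singular. Put $\vartheta_k=(1+u_k^2)^{-1}$. Then $\vartheta_k\to0$ a.e.\ and $\vartheta_k\to1$ $\mu$-a.e. By (\ref{two}),
\[
H(\nabla\vartheta_k)^p\le C(R_{u_k}+g\vartheta_k^p)\to0\quad\text{in }L^1_\loc .
\]
If $V\in L^1_\loc+\dv\cX$, then $\mu$ lies in the same space, and so $\langle\mu,\zeta\rangle=\lim\langle\mu,\zeta\vartheta_k\rangle=0$ for all $\zeta\in\core$. The converse follows from (\ref{ric}).

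If $Q$ is subcritical, apply Lemma~\ref{couple} to $\eta_1,\eta_2$ with disjoint supports. The resulting null states satisfy $\mathcal L(\varphi_i)=t_i\eta_iW+\mu_i$ with singular measures $\mu_i\ge0$. Hence they are nonproportional positive supersolutions.
\end{proof}

For the rest of this section, null states are normalized by $(\log\varphi)_B=0$. If $V'\le V$, then the field of any representing pair for $V'$ satisfies the hypothesis of (\ref{apriori}). Therefore the null states $\varphi'$ of all nonnegative functionals $Q_{V'}$ with $V'\le V$ obey the common bound
\begin{equation}\label{unif}
\int_{\Omega_N}H(\nabla\log\varphi')^p\,dx\le C_N .
\end{equation}
By (\ref{ell}), the gradients $\nabla\log\varphi'$ are uniformly integrable on $\Omega_N$, and the functions $\log\varphi'$ are bounded in $W^{1,1}(\Omega_N)$.

Assume from now on that $H(\xi)^2=A\xi\cdot\xi$. The map $J(\xi)=H(\xi)^{(p-2)/2}A^{1/2}\xi$ is a homeomorphism of $\R^d$ for a.e.\ $x$. We use the standard vector inequalities
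\begin{equation}\label{breg}
D(\xi)\asymp H(\xi-b)^2\big(H(\xi)+H(b)\big)^{p-2}\asymp|J(\xi)-J(b)|^2,
\end{equation}
where $\asymp$ denotes two-sided bounds with constants depending only on $p$. They follow from the Euclidean case, for which see \cite{PTT} and \cite{DE}, by the substitution $\xi\mapsto A^{1/2}\xi$.

The main step is to show that a critical weight supported far away carries a large energy.

\begin{lemma}\label{escape}
Let $P=Q_{V'}$ and $W$ be as in Lemma~\ref{couple}, with $V'\le V$. For $j\ge1$ let $0\le\eta_j\in C_0^\infty(\Omega\setminus\overline{\Omega}_j)$ be nonzero. Let $U_j=t_j\eta_jW$ be the weight given by Lemma~\ref{couple}, and $\varphi_j$ the normalized null state of $Q_{V'-U_j}$. Then $\int_\Omega U_j\varphi_j^p\,dx\to\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{couple} also with $\eta=1$, to get a weight $U_0=t_0W$ and a null state $\varphi_0$. For $j\ge0$ put $P_j=Q_{V'-U_j}$, and let $R^j,D_j,b_j$ correspond to a representing pair for $P_j$.

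Suppose that the integrals are bounded along a subsequence, to which we restrict $j$. Taking absolute values of members of the null sequences, we find Lipschitz functions $u_j\ge0$ with compact support, and a constant $M$, such that
\[
P_j[u_j]\to0,\qquad\|u_j-\varphi_j\|_{L^p(W)}\to0,\qquad P_0[u_j]\le P[u_j]\le M .
\]
Fix $T>1$ and a Lipschitz function $z\ge0$ with compact support. Let $j$ be so large that $U_j=0$ on $\supp z$. For $1\le L\le T$ put $y=\min(u_j,Lz)$ and $E_L=\{u_j>Lz>0\}$. Since $P_0\ge0$ and $U_jy=0$, formula (\ref{picone}) gives
\begin{equation}\label{cut}
t_0\int W\min(u_j,z)^p\,dx\le P[y]=P_j[y]\le P_j[u_j]+\int_{E_L}(Lz)^pD_j\Big(\frac{\nabla z}{z}\Big)dx .
\end{equation}
Apply the triangle inequality to the images under $J$ of $\nabla z/z$, $b_0$, $\nabla u_j/u_j$ and $b_j$, in this order. By (\ref{breg}),
\[
D_j\Big(\frac{\nabla z}{z}\Big)\le C\Big[D_0\Big(\frac{\nabla z}{z}\Big)+D_0\Big(\frac{\nabla u_j}{u_j}\Big)+D_j\Big(\frac{\nabla u_j}{u_j}\Big)\Big].
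\]
So the right hand side of (\ref{cut}) is at most
\[
C\Big(P_j[u_j]+T^pP_0[z]+\int_{E_L}(Lz/u_j)^pR^0_{u_j}\,dx\Big),
\]
where $C$ depends only on $p$.

Average over $L\in[1,T]$ with respect to the probability measure $dL/(L\log T)$. At each point with $u_j,z>0$ we have $\int_0^{u_j/z}(Lz/u_j)^p\,dL/L=1/p$. Also $\int R^0_{u_j}dx\le M$. By Fubini's theorem,
\[
\limsup_{j\to\infty}\ t_0\int W\min(u_j,z)^p\,dx\le C\Big(T^pP_0[z]+\frac{M}{\log T}\Big).
\]
Now let $z$ tend to $\varphi_0$ in $L^p(W)$ with $P_0[z]\to0$, and then let $T\to\infty$. Since the minimum is $1$-Lipschitz in each argument, it follows that $\min(\varphi_j,\varphi_0)\to0$ in $L^p(W)$. So a subsequence of $\varphi_j$ tends to zero a.e. By Fatou's lemma, this contradicts the boundedness of $\log\varphi_j$ in $L^1(B)$ that follows from (\ref{unif}).
\end{proof}

\begin{lemma}\label{stable}
Let $0\le U\le CW$. Suppose that $Q_{V-U}$ is nonnegative and has a null sequence $u_j$ converging a.e.\ and in $L^p(W)$ to its normalized null state $\varphi$. Let $\eps_j\in(0,1)$ tend to zero, and let $U_j\ge(1-\eps_j)U$ be locally integrable. If each $Q_{V-U_j}$ is nonnegative with normalized null state $\varphi_j$, then $\log\varphi_j\to\log\varphi$ in $L^1_\loc(\Omega)$.
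\end{lemma}

\begin{proof}
We have
\[
Q_{V-U_j}[u_j]\le Q_{V-U}[u_j]+\eps_j\int U|u_j|^p\,dx\to0 .
\]
Apply (\ref{picone}) and (\ref{breg}) to both functionals. The triangle inequality gives
\[
\int_\Omega|u_j|^p\,\big|J(\nabla\log\varphi_j)-J(\nabla\log\varphi)\big|^2dx\to0 .
\]
Since $u_j\to\varphi>0$ a.e., every subsequence has a further subsequence along which $\nabla\log\varphi_j\to\nabla\log\varphi$ a.e. By (\ref{unif}) and Vitali's theorem, the gradients converge in $L^1_\loc$. The normalization and the Poincar\'e inequality complete the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{opt}}]
Write $Q^a=Q_{V-aW}$. Let $a_0>0$ be a constant with $Q^{a_0}\ge0$, and let $\eps_0=1/2$. We construct bounded, smooth, positive functions $a_n$ with $Q^{a_n}\ge0$, and numbers $0<\eps_n\le\eps_{n-1}/2$, such that for $n\ge1$:
\begin{enumerate}
\item[(1)] $a_n-(1-\eps_{n-1}/2)a_{n-1}$ is nonnegative and vanishes on $\Omega_n$;
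\item[(2)] there is $u_n\in\core$ with $m(u_n)=1$ and $Q^{(1-\eps_n)a_n}[u_n]<1/n$;
\item[(3)] if $a\ge(1-\eps_n)a_n$ is continuous, and $Q^a$ is nonnegative with normalized null state $\varphi$, then $\int_{\Omega\setminus\Omega_n}aW\varphi^p\,dx>n$.
\end{enumerate}

Suppose that $a_{n-1}$ and $\eps_{n-1}$ are given. The functional $P=Q^{(1-\eps_{n-1}/2)a_{n-1}}$ satisfies $P\ge(\eps_{n-1}/2)Q$, so $\{P\le1\}$ is relatively compact in $L^p(W)$. Lemma~\ref{escape}, with $j$ large, gives $a_n$ satisfying (1) such that $Q^{a_n}$ is nonnegative and has a normalized null state $\varphi_n$, as in Lemma~\ref{couple}, with
\[
\int_{\Omega\setminus\Omega_n}a_nW\varphi_n^p\,dx>n .
\]
The infimum (\ref{kappa}) vanishes for $Q^{a_n}$, so (2) holds for all small $\eps_n$. Property (3) also holds for all small $\eps_n$. Otherwise, Lemma~\ref{stable} with $U=a_nW$ and Fatou's lemma, applied to a sequence of counterexamples, would contradict the last inequality. This completes the construction.

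We have $\prod_{j\ge n}(1-\eps_j/2)\ge1-\eps_n$. By (1), $a_n$ converges locally uniformly to a function $a$ with $a\ge(1-\eps_n)a_n$ for every $n$. On $\Omega_N$ this function is a positive constant multiple of $a_N$, so it is smooth and positive. Passing to the limit gives $Q^a\ge0$. By (2), the infimum (\ref{kappa}) vanishes for $Q^a$, so $Q^a$ has a normalized null state $\varphi$. By (3), $\int_{\Omega\setminus\Omega_n}aW\varphi^p\,dx>n$ for all $n$, which proves the theorem.
\end{proof}

\section{Sharpness of the results}

In the first two examples $\Omega=\R^d$, $H(\xi)=|\xi|$ and $p<d$. For $v\in W^{1,p}_\loc$ put
\[
V(v)=\dv(|\nabla v|^{p-2}\nabla v)+(p-1)|\nabla v|^p .
\]
This potential has the representing pair $(|\nabla v|^{p-2}\nabla v,0)$, so $Q_{V(v)}\ge0$. Moreover, $R_u\le C(|\nabla u|^p+|u\nabla v|^p)$, and $R_u=0$ on any open set where $u=e^v$.

\begin{example}\label{ex1}
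We prove Theorem~\ref{reg}(c). Let $\sigma(s)=e^{-1/(s(1-s))}$ for $0<s<1$, and $\sigma=0$ elsewhere. The function
\[
G(t)=c\int_{-\infty}^t\big(\sigma(s-1)-\sigma(s-2)\big)\,ds
\]
is supported in $[1,3]$. Choose $c>0$ so that $G\ge2d$ on $[3/2,2]$, and define
\[
f(t)=\sum_{k\ge0}4^kG(4^{-k}t)\quad(t\ge0),\qquad f(t)=-(d+1)\int_t^0e^{1/s}\,ds\quad(t<0).
\]
The functions $f$ and $h=|f'|^{p-2}f'$ are smooth, and $f'$ and $h'$ are bounded. Put $t=-\log|x|$, $v(x)=f(t)$ and $\varphi=e^v$. Since $p<d$, we have $v\in W^{1,p}_\loc$, and $V=V(v)$ has no mass at the origin. Explicitly,
\[
V=|x|^{-p}\big(h'-(d-p)h+(p-1)|f'|^p\big)(t),
\]
so $|V|\le C|x|^{-p}$.

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
\[
u_k=\varphi\,\chi(t-3\cdot4^k)\,\chi(-t-k)\in C_0^\infty(\R^d).
\]
We have $\varphi=1$ for $3\cdot4^k\le t\le4^{k+1}$, and $\varphi\le|x|^{-d}$ for large $|x|$. Therefore
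\[
Q_V[u_k]\le Ce^{-3(d-p)4^k}+Ce^{k(d-p-dp)}\to0 .
\]
So $\varphi$ is a null state, and there is no gap. On the other hand, $f(t)\ge d\cdot t$ on each interval $[\frac32 4^k,2\cdot4^k]$, so $\varphi$ is not integrable near the origin. By Theorem~\ref{main}, an $L^1_\loc$ limit of a null sequence is a multiple of $\varphi$, and hence it is zero.
\end{example}

\begin{example}\label{ex2}
The singularities of a null state can be dense. Let $v_0=-\sqrt{1+|x|^2}$. If $v-v_0\in C_0^\infty(\R^d)$, then cutoffs of $e^v$ form a null sequence for $Q_{V(v)}$. For a fixed test function $u$, the number $Q_{V(v)}[u]$ depends continuously on $v\in v_0+W^{1,p}(\R^d)$.

Let $\{x_j\}$ be dense in $\R^d$, let $0\le\eta\in C_0^\infty(\R^d)$ equal $1$ on the unit ball, and let $\delta_0=1$. Given $v_{j-1}$ and $\delta_{j-1}$, put
\[
v_j=v_{j-1}+(\log r_j)^2\,\eta\big((x-x_j)/r_j\big).
\]
Here $r_j<1/j$ is so small that
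\[
\|v_j-v_{j-1}\|_{W^{1,p}}\le\delta_{j-1}/2,\qquad\int_{B(x_j,r_j)}e^{v_j/j}\,dx\ge j .
\]
Then choose $u_j\in C_0^\infty(\R^d)$ equal to $e^{v_j}$ on $B(0,j)$, and $0<\delta_j\le\delta_{j-1}/2$, such that $Q_{V(v)}[u_j]<1/j$ whenever $\|v-v_j\|_{W^{1,p}}\le\delta_j$.

The increasing limit $v=\lim v_j$ satisfies the last condition for every $j$. So $\varphi=e^v$ is a null state of $Q_{V(v)}$. By construction, $\int\varphi^s\,dx=\infty$ over every ball, for every $s>0$.

Let $W$ be the weight of Theorem~\ref{main} for $Q_{V(v)}$. The functional $Q_{V(v)+W}$ is subcritical. If $Q_{V(v)+W}[u]\ge\int U|u|^p\,dx$ for all test functions, with $U\ge0$, then testing with $u_j$ gives $\int U\varphi^p\,dx\le\int W\varphi^p\,dx<\infty$. So this subcritical functional admits no continuous weight $U\ge0$ other than zero.
\end{example}

\begin{example}\label{ex3}
Let $\Omega=\R$ and $H(x,\xi)=|x|^{1/p'}|\xi|$, and let $V$ be the indicator function of $(-\infty,0)$. Here $\lambda^{-1}\in L^q_\loc$ for all $q<p'$. Take $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. The functions $\chi(k^{-1}\log x)$, extended by zero to $x\le0$, have energy $Ck^{1-p}$ and tend to $1$ on $(0,\infty)$. So there is no gap. Every null sequence tends to zero in $L^p(-\infty,0)$, so there is no null state either.

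Next, let $\Omega=\R^2$ and $H(\xi)=\max(|\xi_1|,|\xi_2|)$, which is not strictly convex. Let $V=p-1-2\delta(x_1)$. Then (\ref{ric}) holds with $\Gamma=(-\operatorname{sgn}x_1,0)$ and $\mu=0$, so $Q$ is nonnegative and continuous on $W^{1,p}(\R^2)$. For each $0<c\le1$, the function $\varphi_c=e^{-|x_1|-c|x_2|}\in W^{1,p}(\R^2)$ satisfies $R_{\varphi_c}=0$. All these functions are null states, and uniqueness fails.
\end{example}

\begin{thebibliography}{99}
\bibitem{AH} W.~Allegretto and Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, {\em Nonlinear Anal.} 32 (1998), 819--830.
\bibitem{BOP} S.~Buccheri, L.~Orsina and A.~C.~Ponce, An Agmon--Allegretto--Piepenbrink principle for Schr\"odinger operators, arXiv:2111.05913.
\bibitem{DKP} U.~Das, M.~Keller and Y.~Pinchover, Strictly positive optimal Hardy weights on manifolds and graphs via Green potentials, arXiv:2610.02365.
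\bibitem{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, {\em J. Funct. Anal.} 266 (2014), 4422--4489.
\bibitem{DP} B.~Devyver and Y.~Pinchover, Optimal $L^p$ Hardy-type inequalities, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 93--118.
\bibitem{DE} L.~Diening and F.~Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, {\em Forum Math.} 20 (2008), 523--556.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{H1} Y.~Hou, Finsler $p$-Laplace equation with a potential: Maz'ya-type characterization and attainments of the Hardy constant, arXiv:2405.18159.
\bibitem{H2} Y.~Hou, Optimal Hardy-weights for the Finsler $p$-Dirichlet integral with a potential, arXiv:2512.21162.
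\bibitem{HPR} Y.~Hou, Y.~Pinchover and A.~Rasila, Positive solutions of the $\mathcal A$-Laplace equation with a potential, arXiv:2112.01755.
\bibitem{JMV1} B.~J.~Jaye, V.~G.~Maz'ya and I.~E.~Verbitsky, Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type, {\em J. Anal. Math.} 118 (2012), 577--621.
\bibitem{JMV2} B.~J.~Jaye, V.~G.~Maz'ya and I.~E.~Verbitsky, Quasilinear elliptic equations and weighted Sobolev--Poincar\'e inequalities with distributional weights, {\em Adv. Math.} 232 (2013), 513--542.
\bibitem{LP} M.~Lucia and S.~Prashanth, Criticality theory for Schr\"odinger operators with singular potential, arXiv:1805.01131.
\bibitem{PP} Y.~Pinchover and G.~Psaradakis, On positive solutions of the $(p,A)$-Laplacian with potential in Morrey space, {\em Anal. PDE} 9 (2016), 1317--1358.
\bibitem{PR} Y.~Pinchover and N.~Regev, Criticality theory of half-linear equations with the $(p,A)$-Laplacian, {\em Nonlinear Anal.} 119 (2015), 295--314.
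\bibitem{PTT} Y.~Pinchover, A.~Tertikas and K.~Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 357--368.
\bibitem{PT1} Y.~Pinchover and K.~Tintarev, A ground state alternative for singular Schr\"odinger operators, {\em J. Funct. Anal.} 230 (2006), 65--77; numbering as in arXiv:math/0411658.
\bibitem{PT2} Y.~Pinchover and K.~Tintarev, Ground state alternative for $p$-Laplacian with potential term, {\em Calc. Var. Partial Differential Equations} 28 (2007), 179--201.
\bibitem{PT3} Y.~Pinchover and K.~Tintarev, On the Hardy--Sobolev--Maz'ya inequality and its generalizations, in {\em Sobolev Spaces in Mathematics I}, Springer, 2009.
\bibitem{S} M.~Schmidt, (Weak) Hardy and Poincar\'e inequalities and criticality theory, arXiv:2108.11681.
\bibitem{SZ} M.~Schmidt and I.~Zimmermann, The extended Dirichlet space and criticality theory for nonlinear Dirichlet forms, arXiv:2501.18391.
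\bibitem{Ve} I.~Versano, Optimal Hardy-weights for the $(p,A)$-Laplacian with a potential term, arXiv:2112.04449.
\end{thebibliography}

\end{document}
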